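# The Basic Homotopy Lemma for $\mathcal Z$-stable C\*-algebras and for simple C\*-algebras with strict comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a unital separable nuclear C\*-algebra satisfying the UCT. We prove that a unitary which almost commutes with a full unital embedding $C\to A$, and whose Bott map vanishes, can be joined to $1$ through almost commuting unitaries. Here $A$ may be any unital $\mathcal Z$-stable C\*-algebra, or any unital simple pure C\*-algebra whose quasitraces are traces. The constants do not depend on $A$, and the embedding need only be approximately multiplicative. Conversely, this homotopy lemma forces $C$ to satisfy the UCT.

## 1. Introduction

Let $\varphi:C\to A$ be a unital completely positive (ucp) map, let $F\subset C$ be finite and let $\varepsilon>0$. A unitary $u\in A$ is **$(F,\varepsilon)$-central** if $\|[u,\varphi(c)]\|<\varepsilon$ for all $c\in F$. A *Basic Homotopy Lemma* says that a sufficiently central unitary with vanishing Bott map is joined to $1$ by a path of $(F,\varepsilon)$-central unitaries.

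### Previous results

- Bratteli, Elliott, Evans and Kishimoto [BEEK] treated $C=C(\mathbb T)$, with $A$ simple and either purely infinite or of real rank zero and stable rank one.
- Lin [L2] treated $C=C(X)$, with $A$ simple and either purely infinite or of tracial rank zero.
- Lin [L3, Theorem 8.4] proved the lemma when $C$ and $A$ are both simple of tracial rank at most one and $C$ is separable, nuclear and satisfies the UCT. This is the theorem we improve.
- Matui [M] and Lin–Niu [LN] give versions for commutative and AH domains. Gong, Lin and Niu [GLN] give versions for UHF-stable simple algebras of generalized tracial rank at most one.
- For $C=\mathbb C$ the lemma is $K_1$-injectivity. This is known for $\mathcal Z$-stable algebras [J] and for simple pure algebras [L4]; see [EHSSTW] for K-stability.

To my knowledge, all earlier stably finite versions assume that $A$ has real rank zero or is tracially approximated by specific building blocks. They also assume that $C$ has a specific internal structure. The abstract classification theorems [CGSTW, HW] avoid such assumptions, but they concern approximate unitary equivalence. Willett and Yu [WY2] characterize the UCT by homotopies of almost central elements, in the stable setting of absorbing representations.

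### New results

Fix a function $\nu:C_+\setminus\{0\}\to\mathbb N$. Let $G\subset C$ and $P\subset\underline K(C)$ be finite, and let $\delta>0$. A pair consisting of a ucp map $\varphi:C\to A$ and a unitary $u\in A$ is **$(G,\delta,P)$-admissible** if:

1. $\|\varphi(cc')-\varphi(c)\varphi(c')\|<\delta$ and $\|[u,\varphi(c)]\|<\delta$ for all $c,c'\in G$;
2. for each nonzero positive $c\in G$ there are $x_1,\dots,x_{\nu(c)}\in A$ of norm at most $\nu(c)$ with $\sum_i x_i^*\varphi(c)x_i=1$;
3. $\operatorname{Bott}(\varphi,u)|_P=0$.

**If $C$ is simple, condition 2 is omitted.** For non-simple $C$, a quantitative fullness condition is needed already when $C$ is commutative [L2].

A simple unital $A$ has *strict comparison* if $T(A)\ne\emptyset$, and $a\precsim b$ whenever $a,b\in M_r(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$.

**Theorem A.** *Let $C$ be a unital separable nuclear C\*-algebra satisfying the UCT. For every $\nu$, every finite $F\subset C$ and every $\varepsilon>0$ there are $G,\delta,P$ with the following property. Let $A$ be a unital C\*-algebra satisfying one of these conditions:*

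- *(a) $A\cong A\otimes\mathcal Z$;*
- *(b) $A$ is simple and has stable rank one and strict comparison;*
- *(c) $A$ is simple and purely infinite.*

*Then, for every $(G,\delta,P)$-admissible pair $(\varphi,u)$, there is a continuous path of $(F,\varepsilon)$-central unitaries in $A$ from $u$ to $1$.*

**Theorem B.** *Let $C$ be unital, separable and nuclear. If the conclusion of Theorem A holds for $C$, even just for \*-homomorphisms into $\mathcal Z$-stable algebras, then $C$ satisfies the UCT.*

The main advances are cases (a) and (b).

- In (a), $A$ need not be simple, exact or separable. In particular we may replace $A$ by $C(X,A)$. So the lemma holds for families over any compact space $X$, with Bott maps taken in $\underline K(C(X,A))$ and constants independent of $X$.
- Case (b) contains [L3, Theorem 8.4], since simple algebras of tracial rank at most one have stable rank one and strict comparison. It also covers matrix algebras, II$_1$ factors and $C_r^*(\mathbb F_n)$ for $n\ge2$ [AGKP]. There is no restriction on the trace simplex.
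- By [L4], cases (b) and (c) include every unital simple pure C\*-algebra whose quasitraces are traces.
- The domain needs no regularity property. By Theorem B, the UCT cannot be weakened.

Some hypothesis on $A$ is necessary, because $C(S^4,M_2)$ is not $K_1$-injective. We do not bound the length of the path, and no bound exists in general [L3].

### Method and credits

Section 3 proves a lifting theorem for almost central unitaries over arbitrary C\*-algebras. It combines unsuspended E-theory with Kirchberg's technique for dominating nuclear maps. Section 4 removes the matrix amplification by a version of Jiang's argument [J] in which the error does not depend on the matrix size.

Case (b) uses the trace-kernel extension as in [MS, Sch, CGSTW], and Lin's idea [L3] of spreading out the spectrum of $u$. For nuclear algebras, real rank zero of the tracial ultrapower has recently been used to produce central sequences [V, EHSSTW, O]. We need a related statement for nuclear subalgebras of a non-nuclear algebra, and prove it directly in Section 5.

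## 2. Conventions

Throughout, $C$ is unital, separable and nuclear. It satisfies the UCT except in Lemmas 3.2–3.4 and Section 7. A unital \*-homomorphism is *full* if the image of every nonzero element generates the codomain as an ideal.

We write $\mathcal K$ for the compact operators and $B_\infty=\ell^\infty(B)/c_0(B)$. We write $\prod_\omega B_n$ for the norm ultraproduct along a fixed free ultrafilter $\omega$, and "almost all $n$" refers to $\omega$.

If $C$ acts on $B$ by multipliers, centrality of unitaries in $1+B$ refers to that action. On $B\otimes\mathcal K$ and $M_r(B)$ we use the diagonal action. We put $v\oplus1=1+(v-1)\otimes e_{11}$.

**Perturbation.** Being $(F,\varepsilon)$-central is an open condition. Hence a path of $(F,\varepsilon)$-central unitaries in an ultraproduct gives, for almost all $n$, such a path between any chosen unitary lifts of its endpoints. The same holds for $B_\infty$ and large $n$. By compressing and taking polar parts, such a path in $1+B\otimes\mathcal K$ can be replaced by one in some $1+M_r(B)$.

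**Saturation.** In an ultraproduct, countably many conditions on a bounded element can be satisfied exactly if each finite subfamily can be satisfied approximately. This is Kirchberg's $\varepsilon$-test [KR, Lemma 3.1]. It applies also to conditions expressed by suprema over traces.

**Total K-theory.** Each summand $K_i(B;\mathbb Z/k)$ of $\underline K(B)$, including $K_i(B)$, has the form $K_1(B\otimes Y)$ for a fixed separable commutative $Y$; see [DL2]. We always work summand by summand.

Since $\prod_\omega B_n$ is the inductive limit of the algebras $\prod_{n\in I}B_n$ for $I\in\omega$, there is a coordinate map
$$\chi:\underline K\Big(\prod\nolimits_\omega B_n\Big)\to\prod\nolimits_\omega\underline K(B_n).$$
If $\chi$ is bijective on $K_0$ and $K_1$, then it is bijective, by the Bockstein sequences and the five lemma. This is the case when the $B_n$ are stable [WY1, Proposition 2.7.12]. It is therefore also the case when they are *separably stable*, meaning that every separable subalgebra lies in a stable one.

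**The Bott map.** Put $S=C_0(\mathbb T\setminus\{1\})$ and $SC=S\otimes C$. Identify $\underline K(C)$ with $\underline K(SC)$ by a degree shift. For each $x\in K_1(SC\otimes Y)$ fix an invertible representative $1+\sum_j f_j\otimes c_j\otimes y_j$, where the sum is finite and $y_j\in M_r(Y)$. Set
$$\operatorname{Bott}(\varphi,u)(x)=\Big[1+\sum_jf_j(u)\varphi(c_j)\otimes y_j\Big]\in K_1(A\otimes Y).$$
This is defined, and agrees with the definition in [L3], once $G$ is large enough and $\delta$ is small enough.

If $\varphi:C\to\mathcal M(B)$ is a \*-homomorphism and a unitary $v\in1+B$ commutes with its range, we write
$$\sigma_v:SC\to B,\qquad \sigma_v(f\otimes c)=f(v)\varphi(c).$$

**The standard setup.** We argue by contradiction, with $\nu,F,\varepsilon$ fixed. Choose increasing finite sets $P_n$ exhausting $\underline K(C)$, and increasing finite sets $G_n$ with dense union. Arrange that $\bigcup G_n$ contains $(c-t)_+$ for all rational $t>0$ and all $c$ in a countable dense subset of $C_+$. Every nonzero ideal of $C$ then contains a nonzero positive element of $\bigcup G_n$.

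If no choice of $G,\delta,P$ works, there are $(G_n,1/n,P_n)$-admissible counterexamples $(\varphi_n,u_n)$ in algebras $A_n$. Put $E=\prod_\omega A_n$. Then $\varphi=(\varphi_n):C\to E$ is a full unital \*-homomorphism, the unitary $u=(u_n)$ commutes with $\varphi(C)$, and
$$\chi\circ(\sigma_u)_*=0.\tag{2.1}$$

## 3. Lifting almost central unitaries

For a \*-homomorphism $\kappa:B'\to B$ let
$$\operatorname{Cyl}(\kappa)=\{(x,f)\in B'\oplus C([0,1],B):f(0)=\kappa(x)\},\qquad \operatorname{ev}(x,f)=f(1).$$
Maps induced on stabilizations and sequence algebras keep their names.

We use three standard facts about separable C\*-algebras.

- **(K1)** A UCT algebra is KK-equivalent to an inductive limit $X=\varinjlim X_i$ of commutative algebras with finitely generated K-theory. Each $KK(X_i,B)$ is, naturally in $B$, a finite direct sum of summands of $\underline K(B)$ [Bl, §23; DL2].
- **(K2)** Cuntz's algebra $qX=\ker(X*X\to X)$ is KK-equivalent to $X$. Homotopy classes of \*-homomorphisms $qX\otimes\mathcal K\to B\otimes\mathcal K$ correspond bijectively to their KK-classes [C2]. By its definition, $q$ commutes with inductive limits.
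- **(K3)** Homotopy classes of asymptotic morphisms $SC\to B\otimes\mathcal K$ correspond bijectively to elements of $KK(SC,B)$. This is [DL1, Theorem 4.3], together with the equality of E-theory and KK-theory for nuclear domains.

**Lemma 3.1.** *Let $\kappa:B'\to B$ and $\sigma:SC\to B$ be \*-homomorphisms with $\sigma_*\underline K(SC)\subset\kappa_*\underline K(B')$. There is a \*-homomorphism*
$$L:SC\to(\operatorname{Cyl}(\kappa)\otimes\mathcal K)_\infty\quad\text{with}\quad \operatorname{ev}\circ L=\sigma\otimes e_{11}.$$

*Proof.* Since $\underline K(SC)$ is countable and K-theory is continuous, we may assume that $B'$ and $B$ are separable.

Choose $X=\varinjlim X_i$ for $SC$ as in (K1). By (K2) there is a \*-homomorphism $\beta:qX\otimes\mathcal K\to SC\otimes\mathcal K$ which is a KK-equivalence. Let $\beta_i$ be the induced map on $qX_i\otimes\mathcal K$. Then $\operatorname{Cyl}(\beta)=\varinjlim\operatorname{Cyl}(\beta_i)$.

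By (K3) there is an asymptotic morphism $\alpha:SC\to qX\otimes\mathcal K$ such that $\beta\alpha$ is homotopic to $\mathrm{id}\otimes e_{11}$. Restrict $\alpha$ and the homotopy to integer parameters. Together they give a \*-homomorphism
$$\Lambda:SC\to\operatorname{Cyl}(\beta)_\infty,\qquad \operatorname{ev}\circ\Lambda=\mathrm{id}\otimes e_{11}.$$

For a suitable sequence $i(m)$, the map $\Lambda$ lifts to a \*-homomorphism
$$\Lambda':SC\to\prod_m\operatorname{Cyl}(\beta_{i(m)})\Big/\bigoplus_m\operatorname{Cyl}(\beta_{i(m)}).$$
To see this, enumerate a countable dense $\mathbb Q[i]$-\*-subalgebra of $SC$ and fix representing sequences for the images of its elements. Lift the $m$-th coordinates of the first $m$ images, to within $1/m$, to a finite stage. Then increase the stage until the norms of these lifts, and of their finitely many defects in the algebraic relations, are within $1/m$ of the corresponding norms in the limit. The resulting map is a contractive \*-homomorphism on the dense subalgebra, so it extends to $SC$.

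By (K1) and the hypothesis, the KK-class of $\sigma\beta_i$ lies in the range of $\kappa_*$. By (K2) there are a \*-homomorphism $\gamma_i:qX_i\otimes\mathcal K\to B'\otimes\mathcal K$ and a homotopy $H_i$ from $\kappa\gamma_i$ to $\sigma\beta_i$. Define a \*-homomorphism
$$\Theta_i:\operatorname{Cyl}(\beta_i)\to\operatorname{Cyl}(\kappa)\otimes\mathcal K,\qquad \Theta_i(x,f)=\big(\gamma_i(x),\,H_i(x)*(\sigma\circ f)\big),$$
where $*$ is concatenation of paths. Then $\operatorname{ev}\circ\Theta_i=\sigma\circ\operatorname{ev}$. Take $L=(\Theta_{i(m)})_m\circ\Lambda'$. ∎

The next two lemmas are standard, in the spirit of Kirchberg's work [KP]. We include proofs because the construction is used twice.

**Lemma 3.2.** *Every completely positive map from $C$ to a C\*-algebra $D$ is a point-norm limit of finite sums*
$$\rho(c)=\sum_k\sum_{i,j}\lambda_k(c_{ki}^*cc_{kj})\,b_{ki}^*b_{kj},\tag{3.1}$$
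*where the $\lambda_k$ are pure states, $c_{ki}\in C$ and $b_{ki}\in D$.*

*Proof.* By nuclearity it suffices to treat a composite of completely positive maps $\alpha:C\to M_n$ and $\beta:M_n\to D$. The matrix $(\beta(e_{ij}))$ is positive, so $\beta(e_{ij})=\sum_l b_{li}^*b_{lj}$.

We have $\alpha(c)_{ij}=\Phi(c\otimes e_{ij})$ for a positive functional $\Phi$ on $M_n(C)$. Approximate $\Phi$ weak\* by positive combinations of pure states. By Kadison transitivity, each pure state of $M_n(C)$ has the form $c\otimes e_{ij}\mapsto\lambda(c_i^*cc_j)$ with $\lambda$ pure. ∎

Let $\rho$ be as in (3.1) and let $\pi:C\to\mathcal M(D)$ be a \*-homomorphism. Suppose that multipliers $f$ and $r_k$ satisfy $fb_{ki}=b_{ki}$, and that
$$r_k^*\pi(c)r_l\approx\delta_{kl}\lambda_k(c)f\tag{3.2}$$
holds closely enough on a large enough finite set. Then, on any given finite set and to any given accuracy,
$$a=\sum_{k,i}\pi(c_{ki})r_kb_{ki}\quad\text{satisfies}\quad a^*\pi(c)a\approx\rho(c).\tag{3.3}$$

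To obtain (3.2) we use excision [AAP]. For a pure state $\lambda$ there are positive contractions $e,d\in C$ with $ed=d\ne0$ such that $\|e(c-\lambda(c))e\|$ is as small as we wish on a given finite set. Consequently, for a contraction $r$,
$$\pi(e)r=r\quad\Longrightarrow\quad r^*\pi(c)r\approx\lambda(c)r^*r.\tag{3.4}$$

**Lemma 3.3.** *Let $\varphi:C\to\mathcal M(B)$ be a full unital \*-homomorphism and let $\pi=\varphi\otimes1$. Every completely positive map $C\to B\otimes\mathcal K$ is a point-norm limit of maps $a^*\pi(\cdot)a$ with $a\in B\otimes\mathcal K$ and $(1\otimes e_{11})a=0$.*

*Proof.* Fix isometries $S_1,S_2,\ldots\in1\otimes B(\ell^2)$ whose ranges are mutually orthogonal and orthogonal to $1\otimes e_{11}$. They commute with $\pi(C)$.

For each $\lambda_k$ in (3.1) choose an excising pair $e_k,d_k$. By fullness there is a finite sum $\sum_lx_{kl}^*\varphi(d_k^2)x_{kl}=1$. The elements
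$$r_k=S_k\sum_lS_l\big(\varphi(d_k)x_{kl}\otimes1\big)$$
are isometries with $\pi(e_k)r_k=r_k$, and $r_k^*\pi(C)r_l=0$ for $k\neq l$. So (3.2) holds with $f=1$, and (3.3) gives $a$. ∎

Let $z$ be the identity function on $\mathbb T$. Define $h,g\in S$ by
$$h=|z-1|^{1/3},\qquad h^2g=z-1.$$

**Lemma 3.4.** *Let $\pi:C\to\mathcal M(D)$ be a unital \*-homomorphism and let $L:SC\to D$ be a \*-homomorphism. Suppose that $a\in D$ satisfies*
$$a^*\pi(c)a=L(h^2\otimes c)\qquad(c\in C).\tag{3.5}$$
*Then $\pi(c)aL(f\otimes1)=aL(f\otimes c)$ for all $f\in S$ and $c\in C$. Moreover,*
$$U(a)=1+aL(g\otimes1)a^*$$
*is a unitary commuting with $\pi(C)$.*

*Proof.* Let $x$ be the difference of the two sides of the first identity. By (3.5), $x^*x$ is a sum of four copies of $L(|f|^2h^2\otimes c^*c)$ with signs $+,-,-,+$. So $x=0$.

This identity and its adjoint give
$$\pi(c)(U(a)-1)=aL(g\otimes c)a^*=(U(a)-1)\pi(c).$$
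Finally, both $U(a)^*U(a)-1$ and $U(a)U(a)^*-1$ equal $aL((g+\bar g+h^2|g|^2)\otimes1)a^*$. This vanishes because $|1+h^2g|=1$. ∎

**Proposition 3.5.** *Let a unital C\*-algebra $E$ act unitally by multipliers on $B'$ and $B$, and let $\kappa:B'\to B$ be an $E$-linear \*-homomorphism. Let $\varphi:C\to E$ be a full unital \*-homomorphism. Let $v\in1+B$ be a unitary commuting with $\varphi(C)$, and suppose that*
$$(\sigma_v)_*\underline K(SC)\subset\kappa_*\underline K(B').$$
*Then, for all $F$ and $\varepsilon$, there are $r\in\mathbb N$, an $(F,\varepsilon)$-central unitary $W\in1+M_r(B')$, and a path of $(F,\varepsilon)$-central unitaries in $1+M_r(B)$ from $\kappa(W)$ to $v\oplus1$.*

*Proof.* Take $L$ from Lemma 3.1 for $\sigma=\sigma_v$. The algebra $E$ acts unitally on $\operatorname{Cyl}(\kappa)$, so the map $C\to\mathcal M(\operatorname{Cyl}(\kappa))$ is full.

By the Choi–Effros theorem, $c\mapsto L(h^2\otimes c)$ lifts to a bounded sequence of completely positive maps. Apply Lemma 3.3 to each of them, with increasing accuracy. We obtain $a\in(\operatorname{Cyl}(\kappa)\otimes\mathcal K)_\infty$ satisfying (3.5) and $(1\otimes e_{11})a=0$.

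In $(B\otimes\mathcal K)_\infty$ put $b=\operatorname{ev}(a)$ and $b'=h(v)\otimes e_{11}$. Both satisfy (3.5) for the homomorphism $\sigma_v\otimes e_{11}$, and $b^*\pi(C)b'=0$. Hence $b\cos\theta+b'\sin\theta$ satisfies it too. By Lemma 3.4,
$$U(b\cos\theta+b'\sin\theta),\qquad0\le\theta\le\pi/2,$$
is a path of unitaries commuting with $\pi(C)$. It runs from $\operatorname{ev}(U(a))$ to $v\oplus1$.

Lift $U(a)$ to unitaries $(W_m,w_m)\in1+\operatorname{Cyl}(\kappa)\otimes\mathcal K$. For large $m$ they are $(F,\varepsilon)$-central, and $w_m$ is a path from $\kappa(W_m)$ to $w_m(1)$. By perturbation, this path continues to $v\oplus1$ through $(F,\varepsilon)$-central unitaries. Finally, compress to a finite matrix size. ∎

## 4. The $\mathcal Z$-stable and purely infinite cases

We first prove a stable version, with no hypothesis on $A$.

**Proposition 4.1.** *Given $\nu,F,\varepsilon$, there are $G,\delta,P$ such that the following holds for every unital $A$ and every $(G,\delta,P)$-admissible pair $(\varphi,u)$. For some $r$, there is a path of $(F,\varepsilon)$-central unitaries in $M_r(A)$ from $u\oplus1$ to $1$.*

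*Proof.* Suppose not, and use the standard setup. The algebra $E$ acts on $B=\prod_\omega(A_n\otimes\mathcal K)$. Let $v=(u_n\oplus1)\in1+B$. The coordinate map of $B$ is injective, so (2.1) gives $(\sigma_v)_*=0$.

Apply Proposition 3.5 with $B'=0$. Perturbation gives the required path for almost all $n$, a contradiction. ∎

We have no control over $r$. The point of the next lemma is that its constant does not depend on $r$. Recall that
$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.$$

**Lemma 4.2.** *Suppose that $w$ is a path of $(F,\varepsilon)$-central unitaries in $M_r(A)$ from $u\oplus1$ to $1$. Then there is a path of $(F,3\varepsilon)$-central unitaries in $A\otimes Z_{r,r+1}$ from $u\otimes1$ to $1$.*

*Proof.* Let $I$ be a finite set with $|I|\ge r$, and work in $A\otimes B(\mathbb C^I)$. For $\Sigma\subset I$, let $u_\Sigma$ be the diagonal unitary with entries $u$ on $\Sigma$ and $1$ elsewhere. It is $(F,\varepsilon)$-central.

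A *frame at $i\in I$* is a scalar isometry $V:\mathbb C^r\to\mathbb C^I$ with $Ve_1=e_i$. It gives an $(F,\varepsilon)$-central path
$$w_V(t)=1+V(w(t)-1)V^*$$
from $u_{\{i\}}$ to $1$.

A *schedule* is an ordering $i_1,\dots,i_m$ of $I$ together with a frame $V_k$ at each $i_k$. Its path is the concatenation of the paths
$$t\mapsto u_{\{i_{k+1},\dots,i_m\}}\,w_{V_k}(t),\qquad k=1,\dots,m.$$
This is an $(F,2\varepsilon)$-central path from $u_I$ to $1$.

*Claim.* If $|I|\ge2r$, all schedule paths are homotopic, with fixed endpoints, through $(F,3\varepsilon)$-central unitaries.

The frames at a given index form a complex Stiefel manifold, which is path connected. So we may change frames freely. It remains to interchange two consecutive indices $i,j$. Choose their frames $V,V'$ with orthogonal ranges, and let $\Sigma$ be the set of later indices. Then $w_V(s)$ and $w_{V'}(t)$ commute. The square
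$$(s,t)\mapsto u_\Sigma\,w_V(s)\,w_{V'}(t)$$
is $(F,3\varepsilon)$-central. Its two boundary paths from $(0,0)$ to $(1,1)$ are those of the two orders. This proves the claim.

Put $p=r$ and $q=r+1$, so that $pq\ge2r$. Choose schedule paths $\gamma$ in $A\otimes M_p$ and $\gamma'$ in $A\otimes M_q$. The path $\gamma\otimes1_q$ is the diagonal of the cube
$$(t_1,\dots,t_q)\mapsto\gamma(t_1)\oplus\dots\oplus\gamma(t_q).$$
This cube is $(F,2\varepsilon)$-central, since it consists of direct sums. Its diagonal is homotopic to the edge path that moves one coordinate at a time, and that edge path is a schedule path in $A\otimes M_p\otimes M_q$. The same applies to $1_p\otimes\gamma'$.

By the claim there is an $(F,3\varepsilon)$-central homotopy $\Gamma(s,t)$ with
$$\Gamma(0,t)=\gamma(t)\otimes1_q,\quad\Gamma(1,t)=1_p\otimes\gamma'(t),\quad\Gamma(s,0)=u\otimes1,\quad\Gamma(s,1)=1.$$
The required path is $t\mapsto\Gamma(\cdot,t)$. ∎

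**Proof of Theorem A(a).** Apply Proposition 4.1 with $\varepsilon/4$, and then Lemma 4.2. The algebra $Z_{r,r+1}$ embeds unitally in $\mathcal Z$ [Rø]. So $u\otimes1$ is joined to $1$ by an $(F,3\varepsilon/4)$-central path in $A\otimes\mathcal Z$.

Since $A\cong A\otimes\mathcal Z^{\otimes\infty}$, there are unital \*-homomorphisms $\theta_m:A\otimes\mathcal Z\to A$ with $\theta_m(x\otimes1)\to x$ for all $x\in A$. Apply $\theta_m$ to the path for a large $m$, and join $\theta_m(u\otimes1)$ to $u$ by a short arc. ∎

**Proof of Theorem A(c).** Use the standard setup with all $A_n$ purely infinite and simple. Then $E$ is purely infinite and simple too.

In $A_n$, the group $K_0$ consists of the equivalence classes of nonzero projections, and $K_1=U/U_0$ [C1]. Also $A_n$ has real rank zero, so its exponential length is at most $\pi$ [L1]. It follows that $\chi$ is bijective on $K_0(E)$ and $K_1(E)$, and hence on $\underline K(E)$. Thus $(\sigma_u)_*=0$. Proposition 3.5, with $B=E$ and $B'=0$, gives an $(F,\varepsilon)$-central path $w$ in $M_r(E)$ from $u\oplus1$ to $1$.

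The algebra $C_1=C^*(\varphi(C),u)$ is nuclear. By Kirchberg's theorem [KP, Proposition 1.7], Arveson extension and saturation, every ucp map $C_1\to E$ has the form $c\mapsto s^*cs$ with $s\in E$. Choose isometries $t_1,t_2\in E$ with orthogonal ranges and a state $\lambda$ of $C_1$, and apply this to
$$c\mapsto t_1ct_1^*+t_2ct_2^*+\lambda(c)(1-t_1t_1^*-t_2t_2^*).$$
Then $(st_i)^*c(st_j)=\delta_{ij}c$. So $st_1$ and $st_2$ are isometries in $E\cap C_1'$ with orthogonal ranges. Hence $E\cap C_1'$ contains a unital copy of $\mathcal O_\infty=C^*(s_1,s_2,\dots)$.

The algebra $C(\mathbb T)\otimes\mathcal O_\infty$ is $K_1$-injective, so $u$ is joined to $1+s_1(u-1)s_1^*$ by unitaries commuting with $\varphi(C)$. Continue along the $(F,\varepsilon)$-central path $1+\sum_{i,j}s_i(w(t)-1)_{ij}s_j^*$ to reach $1$. Perturbation gives a contradiction. ∎

## 5. The tracial quotient

In this section the $A_n$ are separable, infinite-dimensional and of type (b). Put $\|x\|_2=\sup_{\tau\in T(A_n)}\tau(x^*x)^{1/2}$ for $x\in A_n$, and
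$$E=\prod\nolimits_\omega A_n,\qquad J=\{(x_n)\in E:\lim_\omega\|x_n\|_2=0\},\qquad Q=E/J.$$
A *limit trace* is a trace $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ with $\tau_n\in T(A_n)$. Traces are extended to matrices without normalization.

We use the following known results about each $A=A_n$.

- **(F1)** The tracial ultrapower $A^\omega$, that is, $Q$ for the constant sequence $A$, has real rank zero [FL, Theorem 1.1 and §6].
- **(F2)** Every strictly positive continuous affine function on the quasitrace simplex is $\tau\mapsto d_\tau(b)$ for some $b\in(A\otimes\mathcal K)_+$ [Th].
- **(F3)** Projections over $A$ have cancellation. For a nonzero hereditary subalgebra $D\subset M_r(A)$, the maps $\pi_0U(1+D)\to K_1(D)\to K_1(A)$ are bijective. This follows from stable rank one [Ri] and Morita invariance.
- **(F4)** In any unital algebra of real rank zero, a unitary connected to $1$ is a norm limit of unitaries with finite spectrum [L1].

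By (F2), Dini's theorem and strict comparison, the following holds. For $a\in M_r(A)_+$ with $\|a\|\le1/2$ and $\eta>0$, there is a positive contraction $b\in M_r(A)$ with
$$|\tau(b)-\tau(a)|<\eta\quad\text{and}\quad|d_\tau(b)-\tau(a)|<\eta\qquad(\tau\in T(A)).\tag{5.1}$$

The next lemma is essentially known; compare [FL, EHSSTW].

**Lemma 5.1.**

1. *$Q$ has real rank zero.*
2. *Projections in $M_r(Q)$ that agree on all limit traces are equivalent.*
3. *For each $k\ge2$, every projection in $M_r(Q)$ is a sum of $k$ equivalent orthogonal projections.*
4. *Every unitary in $M_r(Q)$ is $e^{ib}$ with $b=b^*$ and $\|b\|\le\pi$.*

*Consequently $K_1(Q)=0$, and $K_*(Q;\mathbb Z/k)=0$ for $k\ge2$. The same vanishing holds for any norm ultraproduct of such algebras $Q$.*

*Proof.* (1) Let $(a_n)$ be self-adjoint contractions, fix $l$, and put $R(t)=\prod_{|j|\le l}(t-j/l)$. By (F1) there are self-adjoint $b_n\in A_n$ with $\|a_n-b_n\|\le2/l$ and $\|R(b_n)\|_2<1/n$. Then $(b_n)$ has finite spectrum in $Q$.

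(2) Lift the projections $p,q$ to positive contractions $a_n,b_n$. After applying the function $(2t-1)_+$, we may assume that $d_\tau(a_n)-\tau(a_n)$ and $d_\tau(b_n)-\tau(b_n)$ tend to $0$ along $\omega$, uniformly in $\tau$.

By (5.1), choose $c_n\in(A_n)_+$ with $\sup_\tau d_\tau(c_n)\to0$ such that, for almost all $n$, we have $d_\tau(a_n)<d_\tau(b_n\oplus c_n)$ for all $\tau$. Strict comparison gives $x_n$ such that $x_n^*x_n=(a_n-1/n)_+$ and $x_nx_n^*$ lies in the hereditary subalgebra generated by $b_n\oplus c_n$. Over $Q$ we get $x^*x=p$ and $xx^*\le q\oplus0$. Equality of traces forces $xx^*=q\oplus0$.

(3) Lift $p$ to positive contractions $a_n$, and apply (5.1) to $a_n/k$ with $\eta=1/n$. The resulting sequence defines a projection $q$ with $\tau(q)=\tau(p)/k$. By (2), $p\sim q^{\oplus k}$.

(4) By stable rank one the unitary lifts to unitaries $w_n$. By (F3), we can multiply $w_n$ by a unitary in $1+D_n$ to make it connected to $1$, where $D_n$ is any nonzero hereditary subalgebra. By (5.1) we can take $D_n$ to be generated by an element with $d_\tau<1/n$ for all $\tau$, so the image over $Q$ is unchanged. Now (F1) and (F4) give $b_n=b_n^*$ with $\|b_n\|\le\pi$ and $\|w_n-e^{ib_n}\|_2<1/n$.

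Statements (2)–(4) show that $K_0$ is torsion free and divisible and that $K_1=0$. They give the same conclusion for a norm ultraproduct, when applied in each coordinate. The Bockstein sequence finishes the proof. ∎

**Lemma 5.2.** *Let $D\subset Q$ be a unital finite-dimensional subalgebra and let $\Sigma\subset Q$ be separable. There is a self-adjoint unitary $s\in Q\cap D'$ with $\tau(sy)=0$ for all $y\in\Sigma$ and all limit traces $\tau$.*

*Proof.* By saturation it suffices to obtain $|\tau(sy_j)|\le\eta$ for finitely many self-adjoint $y_j$. Averaging $y_j$ over the unitary group of $D$ does not change $\tau(sy_j)$. So we may assume $y_j\in Q\cap D'$.

The algebra $Q\cap D'$ is isomorphic to a finite direct sum of corners of $Q$. Hence it has real rank zero and its projections can be halved. There is a finite partition of $1$ into projections $p\in Q\cap D'$ such that each $py_jp$ is within $\eta$ of a scalar multiple of $p$. To build it, approximately diagonalize $y_1$, then the compressions of $y_2$ to the resulting corners, and so on. Refinement preserves the earlier estimates.

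Write each $p=p^++p^-$ with $p^+\sim p^-$, and put $s=\sum_p(p^+-p^-)$. Then $\tau(sy_j)=\tau(s\sum_ppy_jp)$, which is within $\eta$ of $0$. ∎

The next lemma is a tracial form of the convex approximations in [BCW]. Write $\|x\|_\tau=\tau(x^*x)^{1/2}$.

**Lemma 5.3.** *Let $C_1\subset Q$ be a separable unital nuclear subalgebra, let $H\subset C_1$ be finite and let $\eta>0$. There are unital finite-dimensional subalgebras $D_1,\dots,D_m\subset Q$, elements $c^{(i)}\in D_i$ for $c\in H$, and weights $\mu_i\ge0$ with $\sum\mu_i=1$, such that*
$$\sum_i\mu_i\sum_{c\in H}\|c-c^{(i)}\|_\tau^2<\eta\qquad(\tau\in T(Q)).$$

*Proof.* Fix $\tau$. By Connes' theorem, the GNS closure of $C_1$ for $\tau$ is hyperfinite. Kaplansky density and the liftability of order zero maps then give a completely positive contractive order zero map $\theta$, from a finite-dimensional algebra into $C_1$, whose range approximates $H$ in $\|\cdot\|_\tau$.

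On a summand $M_d$, identify the hereditary subalgebra of $Q$ generated by $\theta(1_d)$ with $M_d\otimes\overline{\theta(e_{11})Q\theta(e_{11})}$, so that $\theta(x)=x\otimes\theta(e_{11})$. By real rank zero, $\theta(e_{11})$ is a limit of elements of finite spectrum in its hereditary subalgebra. Hence $H$ is approximated in $\|\cdot\|_\tau$ by elements $c'$ of a finite-dimensional subalgebra of $Q$, to which we adjoin the unit.

Each such choice gives a continuous affine function $\tau\mapsto\sum_{c\in H}\|c-c'\|_\tau^2$ on the compact convex set $T(Q)$. At each point, one of these functions is less than $\eta$. By compactness and Hahn–Banach, a convex combination of them is less than $\eta$ everywhere. ∎

**Proposition 5.4.** *Let $C_0\subset Q$ be a separable unital nuclear subalgebra. Every unitary $u\in Q\cap C_0'$ is a product $e^{ib}e^{ib'}$ with $b,b'\in Q\cap C_0'$ self-adjoint.*

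*Proof.* By Taylor's theorem there are constants $K_k$ with
$$|e^{ik\sin\xi}-1-ik\xi+k^2\xi^2/2|\le K_k|\xi|^3\qquad(\xi\in\mathbb R).$$
Below, $\tau$ ranges over limit traces.

*Step 1.* Let $C_1\subset Q$ be separable, unital and nuclear, and let $t>0$. We find a self-adjoint contraction $a\in Q\cap C_1'$ such that
$$\big|\tau(ye^{ika})-(1-k^2t^2/2)\tau(y)\big|\le3K_kt^3\|y\|\qquad(y\in C_1,\ k\ge1).\tag{5.2}$$

Take the data of Lemma 5.3 for some $H$ and $\eta$. By Lemma 5.2, choose self-adjoint unitaries $s_i\in Q\cap D_i'$ successively, with
$$\tau(s_iy)=0\quad\text{for all }y\in C^*(C_1,s_1,\dots,s_{i-1}).$$
Put $x_j=\sum_{i\le j}\mu_i^{1/2}s_i$ and $x=x_m$. The trace of a word in $C_1$ and the $s_i$ vanishes if the $s_i$ of highest index occurs exactly once. Therefore
$$\tau(yx)=0,\qquad\tau(yx^2)=\tau(y)\qquad(y\in C_1).$$
For the same reason, for $c\in H$,
$$\|[x,c]\|_\tau^2=\sum_i\mu_i\|[s_i,c]\|_\tau^2\le4\sum_i\mu_i\|c-c^{(i)}\|_\tau^2<4\eta.$$
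Since $\tau(x_{j-1}^2)\le1$, we also have
$$\tau(x_j^4)=\tau(x_{j-1}^4)+\mu_j\big(4\tau(x_{j-1}^2)+2\tau(x_{j-1}s_jx_{j-1}s_j)\big)+\mu_j^2\le\tau(x_{j-1}^4)+7\mu_j.$$
Thus $\tau(x^4)\le7$, and Cauchy–Schwarz gives $\tau(|x|^3)\le3$.

It follows that $a=\sin(tx)$ satisfies (5.2). Duhamel's formula gives $\|[a,c]\|_\tau\le t\|[x,c]\|_\tau\le2t\sqrt\eta$ for $c\in H$. As $H$ and $\eta$ are arbitrary, saturation gives the required $a$.

*Step 2.* Start with $C_1=C^*(C_0,u)$. Apply Step 1 to $C_j$ to get $a_j$, and put $C_{j+1}=C^*(C_j,a_j)$. Adjoining a commuting normal element preserves nuclearity, so this can be repeated.

Let $w_m=e^{ia_1}\cdots e^{ia_m}$. For $y\in C_1$ we have $yw_m^k=(yw_{m-1}^k)e^{ika_m}$, with $yw_{m-1}^k\in C_m$. For $kt\le1$, iterating (5.2) gives
$$|\tau(yw_m^k)|\le\big((1-k^2t^2/2)^m+6K_kt/k^2\big)\|y\|.$$
Take $t$ small and then $m$ large. By saturation there is a unitary $w\in Q\cap C_1'$ with $\tau(yw^k)=0$ for all $y\in C_1$ and $k\ge1$.

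*Step 3.* Taking $y=1$ and $y=u^k$, we see that both $w$ and $uw$ have Haar distribution for every limit trace. Let $v$ be either of them. Choose continuous functions $f_j:\mathbb T\to[-\pi,\pi]$ with $e^{if_j(z)}=z$ outside an arc of length $1/j$. Then $f_j(v)\in Q\cap C_0'$ and $\sup_\tau\|e^{if_j(v)}-v\|_\tau\to0$. By saturation, $v=e^{ib}$ for a self-adjoint $b\in Q\cap C_0'$. Since $u=(uw)w^*$, the proposition follows. ∎

## 6. Proof of Theorem A(b)

Use the standard setup with all $A_n$ of type (b).

We may assume that each $A_n$ is separable. Indeed, the usual closing-off argument gives a separable simple subalgebra of stable rank one which contains the data witnessing admissibility and whose Cuntz comparison agrees with that of $A_n$. This subalgebra has strict comparison, and the pair is still a counterexample in it.

Passing to a subsequence, we may assume that either all $A_n$ are infinite-dimensional or all are matrix algebras. Define $J$ and $Q$ as in Section 5. In the matrix case $Q$ is a finite von Neumann factor, so Proposition 5.4 holds by Borel functional calculus. In that case, moreover, either $J=0$, or $Q$ is a II$_1$ factor and satisfies Lemma 5.1.

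We use the $\sigma$-ideal property of $J$ [KR, §4], which follows from quasicentral approximate units and saturation:

> For every separable subalgebra $\Sigma\subset E$ there is a positive contraction $e\in J\cap\Sigma'$ acting as a unit on $J\cap\Sigma$.

We call a positive contraction in $J$ that acts as a two-sided unit on a set a *local unit* for that set. Thus every separable subset of $J$ has a local unit commuting with $\varphi(C)$. Also, $E\cap\varphi(C)'$ maps onto the relative commutant of the image of $C$ in $Q$: a lift $x$ is corrected to $(1-e)x$, with $e$ chosen for $\Sigma=C^*(\varphi(C),x)$.

### Room in the ideal

The next two lemmas are a form of Matui and Sato's property (SI) [MS].

**Lemma 6.1.** *Let $f\in J$ and $0\ne d\in C$ be positive contractions, and let $\Sigma\subset J$ be finite. There is $r\in J\cap\overline{\varphi(d)E}$ with $r^*r=f$ and $\Sigma\varphi(C)r=0$.*

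*Proof.* Let $e$ be a local unit for $\Sigma$ commuting with $\varphi(C)$. Put $x=(1-e)\varphi(d)\ge0$, so that $\Sigma\varphi(C)x=0$.

Fix $0<\eta<\|d\|$. The element $(x-\eta)_+$ equals $\varphi((d-\eta)_+)$ modulo $J$, so its image in $Q$ is full. For positive lifts $x_n$, the numbers $\inf_\tau d_\tau((x_n-\eta)_+)$ are therefore bounded away from zero along $\omega$.

By cutting down a lift, we can represent $f$ by positive contractions $f_n$ with $\sup_\tau d_\tau(f_n)\to0$. For almost all $n$, strict comparison gives $r_n\in\overline{(x_n-\eta)_+A_n}$ with $r_n^*r_n=(f_n-1/n)_+$. Then $r=(r_n)$ satisfies $r^*r=f$ and $\min(x/\eta,1)\,r=r$. Hence $r\in J\cap\overline{xE}$, which gives the remaining assertions. ∎

Take $C=\mathbb C$ and $\Sigma=\{f\}$. We see that each positive contraction $f\in J$ equals $r^*r$ for some $r\in J$ with $fr=0$. By the Hjelmborg–Rørdam criterion [HR] and closing off, **$J$ is separably stable**.

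**Lemma 6.2.** *For every positive contraction $e\in J\cap\varphi(C)'$ there are $s_1=e^{1/2},s_2,s_3,\ldots\in J\cap\varphi(C)'$ with $s_i^*s_j=\delta_{ij}e$.*

*Proof.* Given $s_1,\dots,s_{m-1}$, it suffices to find $s\in E$ with
$$s_j^*s=0\quad(j<m),\qquad s^*\varphi(c)s=e\varphi(c)\quad(c\in C).$$
Indeed, $s\in J$ because $s^*s=e$, and expanding $[\varphi(c),s]^*[\varphi(c),s]$ gives $0$. By saturation, approximate solutions suffice.

Approximate the completely positive map $c\mapsto e\varphi(c)$ by a sum (3.1) with $b_{ki}\in J$. Let $f$ be a local unit for the $b_{ki}$, and choose excising pairs $e_k,d_k$ for the $\lambda_k$. Choose $r_k$ successively by Lemma 6.1, with $d=d_k$ and
$$\Sigma=\{s_j^*:j<m\}\cup\{r_l^*:l<k\}.$$
Then (3.2) holds, by (3.4). The element $a$ in (3.3) is an approximate solution, and $s_j^*a=0$. ∎

### Lifting K-theory classes to paths

The algebra $E$ acts, as constant functions, on $\prod_\omega C_0((0,1],A_n)$. Define
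$$\widehat J=\Big\{x\in\prod\nolimits_\omega C_0((0,1],A_n):\ ex=x=xe\text{ for some positive contraction }e\in J\Big\}.$$
Countable subsets of $J$ have local units. It follows that $\widehat J$ is a C\*-algebra invariant under multiplication by $E$. Evaluation at $1$ is an $E$-linear \*-homomorphism $\kappa:\widehat J\to J$. No equicontinuity is imposed on the paths, so their lengths may be unbounded.

**Lemma 6.3.** *If $y\in\underline K(J)$ has zero image in $\prod_\omega\underline K(A_n)$, then $y\in\kappa_*\underline K(\widehat J)$.*

*Proof.* We may assume $J\ne0$.

*The group $K_0$.* Since $K_1(Q)=0$, the map $K_0(J)\to K_0(E)$ is injective. By cancellation, $\chi$ is injective on $K_0(E)$. So $y=0$.

*The group $K_1$.* Write $y=[w]$ with $w\in1+M_r(J)$ unitary. Let $f=(f_n)$ be a local unit for the entries of $w-1$, and let $D_n\subset A_n$ be the hereditary subalgebra generated by $(f_n-1/2)_+$. Then $w$ lifts to unitaries $w_n\in1+M_r(D_n)$.

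For almost all $n$ we have $[w_n]=0$ in $K_1(A_n)$. By (F3), which also holds for matrix algebras, there is a path of unitaries from $1$ to $w_n$ in $1+M_r(D_n)$. These paths define a unitary $W$, and $\min(2f,1)$ is a local unit for the entries of $W-1$. So $W\in1+M_r(\widehat J)$ and $\kappa(W)=w$.

*Finite coefficients.* We show that $y=0$. Since $K_*(Q;\mathbb Z/k)=0$, it suffices to prove that $\chi$ is injective on $K_*(E;\mathbb Z/k)$.

If $A_n=M_{l_n}$, then $K_1(E)=0$, and $K_0(E)\subset\prod_\omega\mathbb Z$ consists of the sequences that are $O(l_n)$. This is a pure subgroup. Hence $K_1(E;\mathbb Z/k)=0$, and $\chi$ is injective on $K_0(E;\mathbb Z/k)=K_0(E)/kK_0(E)$.

In the infinite-dimensional case, let $0\to J_n\to E_n\to Q_n\to0$ be the extension of Section 5 for the constant sequence $A_n$. Take norm ultraproducts over $n$ to get an extension
$$0\to J'\to E'\to Q'\to0.$$
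By Lemma 5.1, the groups with coefficients in $\mathbb Z/k$ vanish for $Q'$ and for every $Q_n$. So, with these coefficients, the coordinate map of $E'$ is identified with that of $J'$. The latter is bijective because each $J_n$ is separably stable.

It remains to see that the diagonal embedding $E\to E'$ is injective on $\underline K$. Let $\Sigma\subset E'$ be a separable subalgebra. Represent a countable dense $\mathbb Q[i]$-\*-subalgebra of $\Sigma$, which includes a dense subset of $\Sigma\cap E$, by arrays $(x_{n,m})$. Use arrays constant in $m$ for elements of $E$. For each $n$, choose $m(n)$ so that the norms of the first $n$ \*-polynomials in these elements, at $(n,m(n))$, are within $1/n$ of their norms in $E_n$. Then $x\mapsto(x_{n,m(n)})_n$ defines a \*-homomorphism $\Sigma\to E$ fixing $\Sigma\cap E$. Continuity of K-theory gives the injectivity. ∎

### Conclusion

Apply Proposition 5.4 to the images of $C$ and $u$ in $Q$, and lift the two self-adjoint elements to $E\cap\varphi(C)'$. This joins $u$, within the unitary group of $E\cap\varphi(C)'$, to a unitary $v\in1+J$.

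The maps $\sigma_u$ and $\sigma_v$ are homotopic as maps into $E$. By (2.1) and Lemma 6.3,
$$(\sigma_v)_*\underline K(SC)\subset\kappa_*\underline K(\widehat J).$$
Proposition 3.5 gives a unitary $W\in1+M_r(\widehat J)$ and a path $w$ in $1+M_r(J)$ from $\kappa(W)$ to $v\oplus1$, all $(F,\varepsilon)$-central.

Choose a local unit $e\in J\cap\varphi(C)'$ for the entries of $W-1$ and of all $w(t)-1$. Take $s_i$ from Lemma 6.2. On matrices whose entries have $e$ as a unit, the formula
$$\Theta((x_{ij}))=\sum_{i,j\le r}s_ix_{ij}s_j^*$$
defines a \*-homomorphism. It commutes with $\kappa$ and with left and right multiplication by $\varphi(C)$. Its unitization therefore preserves $(F,\varepsilon)$-centrality. Since $s_1=e^{1/2}$, it sends $v\oplus1$ to $v$.

Lift $\Theta(W)$ to paths of unitaries $W_n:[0,1]\to A_n$ with $W_n(0)=1$. For almost all $n$, the whole path $W_n$ is $(F,\varepsilon)$-central. In $E$, the element $(W_n(1))$ is joined to $v$ by $\Theta(w)$, and $v$ is joined to $u$, through $(F,\varepsilon)$-central unitaries. By perturbation, $u_n$ is joined to $1$ through $(F,\varepsilon)$-central unitaries for almost all $n$. This contradiction proves case (b).

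Taking the union of the finite sets and the minimum of the constants from the three cases completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

By Skandalis' criterion [Bl, Theorem 23.10.5], it suffices to show that $KK(SC,B)=0$ for every nonzero separable $B$ with $K_*(B)=0$.

Embed $C$ unitally in $\mathcal O_2$ [KP], and $\mathcal O_2$ unitally in $B(\ell^2)$. Put
$$A=(B\otimes\mathcal K+1\otimes\mathcal O_2)\otimes\mathcal Z,$$
where the sum is taken in $\mathcal M(B\otimes\mathcal K)$. The first factor is a split extension of $\mathcal O_2$ by $B\otimes\mathcal K$, so $A$ is KK-equivalent to $B$.

The embedding $\varphi:C\to\mathcal O_2\to A$ is full. A single function $\nu$ witnesses this fullness in all the algebras $M_r(A)$ and $C(\mathbb T,M_r(A))$. These algebras are $\mathcal Z$-stable and have zero total K-theory. Put $\pi=\varphi\otimes1$. The hypothesis and compression give the following.

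> $(*)$ Given an asymptotically central sequence of unitaries in $1+A\otimes\mathcal K$, or of loops of such unitaries, all but finitely many terms can be contracted to $1$ by homotopies that are uniformly asymptotically central.

Let $\xi\in KK(SC,A)$. By (K3), represent it by a \*-homomorphism
$$L:SC\to D:=C_b([0,\infty),A\otimes\mathcal K)/C_0([0,\infty),A\otimes\mathcal K).$$
Lift $c\mapsto L(h^2\otimes c)$ to a completely positive map $\rho$ into $C_b([0,\infty),A\otimes\mathcal K)$. By Lemma 3.3 there are $a_m\in C([0,m+1],A\otimes\mathcal K)$ with
$$\big\|a_m^*\pi(c)a_m-\rho(c)|_{[0,m+1]}\big\|\to0\qquad(c\in C).$$
Choose a partition of unity $(f_m)_{m\ge1}$ on $[0,\infty)$ with $f_m$ supported in $[m-1,m+1]$. With the isometries $S_m$ from the proof of Lemma 3.3, the element
$$a=\sum_mf_m^{1/2}S_ma_m\in D$$
satisfies (3.5). Let $U=U(a)$. By Lemma 3.4, $U$ commutes with $\pi(C)$ and
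$$\sigma_U(h^2f\otimes c)=aL(f\otimes c)a^*.$$

For any $a'$ with $a'^*a'=L(h^2\otimes1)$, the formula $h^2f\otimes c\mapsto a'L(f\otimes c)a'^*$ defines a \*-homomorphism, namely $L$ conjugated by the polar part of $a'$. It depends continuously on $a'$. Using the columns $a'=(a\cos\theta,\ L(h\otimes1)\sin\theta)^{T}$, we see that $\sigma_U\oplus0$ is homotopic to $0\oplus L$. Thus $\sigma_U$ represents $\xi$.

Represent $U$, for large $t$, by an asymptotically central path of unitaries $U_t\in1+A\otimes\mathcal K$. By $(*)$, for large integers $m$ there are asymptotically central paths $\gamma_m$ from $U_m$ to $1$.

The paths $\gamma_m$, $U|_{[m,m+1]}$, $\gamma_{m+1}$ and the constant path $1$ define a loop on the boundary of $[m,m+1]\times[0,1]$. By $(*)$ again, for large $m$ these loops extend over the squares, with uniformly asymptotically central extensions.

Gluing the squares gives a homotopy from $(U_t)$ to $1$ which is asymptotically central, uniformly in the homotopy parameter. So $\sigma_U$ is null-homotopic as an asymptotic morphism, and $\xi=0$. Hence $KK(SC,B)\cong KK(SC,A)=0$. ∎
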